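\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{hyperref,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\overline A}

\allowdisplaybreaks

\begin{document}

\title{Optimal Discretization and the Exact Constants of $K$-Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of finding the best constant in the $K$-divisibility theorem of Brudnyi and Krugljak. This constant is the root $\gamma_*=3.5911\ldots$ of the equation $\gamma\log\gamma=\gamma+1$. For couples of Banach function lattices the best constant is $e$, and the generalized weighted Lorentz spaces $G\Gamma$ supply the extremal examples. We also compute the constant of every couple of distinct weighted Lebesgue spaces, which turns out to be given by the factor $p^{1/p}(p')^{1/p'}$ known from the weighted Hardy inequality. The universal bounds come from a discretization technique in which covering sequences are read off a geometric grid, and antidiscretization consists in averaging over the position of the grid.
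\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of function spaces depends on replacing a quasiconcave function by its values along a sparse sequence of points. In the theory of weighted inequalities this is the discretization method of \cite{GP,EGO}, by which Gogatishvili, Mihula, Pick, Tur\v cinov\'a and \"Unver \cite{GMPTU} characterized embeddings between generalized weighted Lorentz spaces in the convex range of parameters. In interpolation theory the same device \cite{BK81,J} leads to the $K$-divisibility theorem, on which the general real method is built.

Passing to a sequence and back loses a constant factor. It is natural to ask how much of this loss is caused by the technique and how much is inherent in the spaces. For $K$-divisibility this is the problem of the best constant, which is as old as the theorem itself (1981). We solve it by constructing a discretization whose loss is the least possible.

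The usual covering sequences are chosen recursively, each point depending on its predecessor. We instead round all decompositions of a given element to one geometric grid and keep the minimal ones. All the estimates then depend on the grid only through the rounding error, which can be averaged explicitly.

Let us fix the setting. For a Banach couple $\A=(A_0,A_1)$, an element $a\in A_0+A_1$ and $t>0$, put
\begin{equation*}
K(t,a)=\inf\{\|a_0\|_{A_0}+t\|a_1\|_{A_1}\colon a=a_0+a_1\}.
\end{equation*}
Denote by $\Cc$ the cone of nonnegative concave functions on $(0,\infty)$. The \emph{$K$-divisibility theorem} of Brudnyi and Krugljak \cite{BK81,BK} asserts that there is a constant $C$ with the following property. Whenever
\begin{equation}\label{E:hyp}
K(t,a)\le\sum_{n=1}^\infty\varphi_n(t)\quad\text{for all $t>0$},\qquad \varphi_n\in\Cc,\qquad \sum_{n=1}^\infty\varphi_n(1)<\infty,
\end{equation}
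there are $a_n\in A_0+A_1$ such that
\begin{equation}\label{E:div}
a=\sum_{n=1}^\infty a_n\quad\text{in $A_0+A_1$},\qquad K(t,a_n)\le C\varphi_n(t)\quad\text{for all $n$ and $t$}.
\end{equation}
The infimum $\gamma(\A)$ of such $C$ is the \emph{$K$-divisibility constant} of the couple. It governs the description of interpolation spaces. If the norm of an intermediate Banach space $X$ is monotone with respect to the $K$-functional, then there is a function norm $\Phi$ such that
\begin{equation*}
\Phi(K(\cdot,a))\le\|a\|_X\le\gamma(\A)\,\Phi(K(\cdot,a));
\end{equation*}
see \cite{BK}.

The original argument gave $\gamma(\A)\le14$. Cwikel \cite{C84} reduced the bound to $8$, and Cwikel, Jawerth and Milman \cite{CJM} reduced it to $3+2\sqrt2=5.828\ldots$ in 1990. For couples of Banach function lattices, Cwikel and Keich \cite{CK} proved $\gamma(\A)\le4$ under a monotonicity assumption, which was removed by Cwikel \cite{C03}. To our knowledge, these upper bounds have not been improved since. The lower bounds that we know of are all smaller than $2$; an account of them is given by Ameur and Cwikel \cite{AC}.

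Our extremal lattices belong to the scale studied in \cite{GMPTU}. Given weights $w,\delta$ on $(0,L)$ and $r,q\in(0,\infty)$, the space $G\Gamma(r,q;w,\delta)$ is defined by the functional
\begin{equation*}
\left(\int_0^L\left(\frac1{\Delta(t)}\int_0^tf^*(s)^r\delta(s)\,ds\right)^{\frac qr}w(t)\,dt\right)^{\frac1q},\qquad \Delta(t)=\int_0^t\delta,
\end{equation*}
where $f^*$ is the nonincreasing rearrangement of $f$. Such spaces arise, for instance, by interpolation between grand and small Lebesgue spaces \cite{FFGKR}. Take $L=1$ and $\delta(s)=1/(2\sqrt s)$. For $1\le q\le\infty$, let $Z_q$ be the rearrangement-invariant Banach function space with the norm
\begin{equation}\label{E:Zq}
\|f\|_{Z_q}=\bigg\|u^{1-\frac1q}\int_0^{e^{-u}}f^*(s)\delta(s)\,ds\bigg\|_{L^q((0,\infty),du)}.
\end{equation}
For $q<\infty$ we have $Z_q=G\Gamma(1,q;w,\delta)$ with $w(t)=t^{\frac q2-1}\log^{q-1}(1/t)$, and $Z_\infty$ is the weak-type member of this family. Set
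\begin{equation*}
\kappa_q=\frac{\Gamma(q+1)^{1/q}}q\quad\text{for $q<\infty$},\qquad \kappa_\infty=\lim_{q\to\infty}\kappa_q=\frac1e,
\end{equation*}
where $\Gamma$ is Euler's function.

We also need two spaces of sequences $d=\{d_k\}_{k\ge1}$. They are given by the norms
\begin{equation*}
\|d\|_{S_0}=\sum_{k=1}^\infty k\,|d_k-d_{k+1}|,\qquad \|d\|_{S_1}=\sum_{k=1}^\infty2^{-k^2}|d_k|,
\end{equation*}
the elements of $S_0$ being required to tend to zero. A weighted Lebesgue space $L^p(w)$ has the norm $\|fw\|_{L^p}$, where the underlying measure is $\sigma$-finite and $0<w<\infty$ a.e. For a nonincreasing, positive weight $w$ on $(0,L)$ that is integrable near $0$, the classical Lorentz space $\Lambda^p(w)$ over $(0,L)$ has the norm $(\int_0^L(f^*)^pw)^{1/p}$, and $\Lambda^\infty(w)=L^\infty$. Finally, let
\begin{equation}\label{E:gamma}
\gamma_*=\min_{\varrho>1}\frac{\varrho+1}{\log\varrho}=3.5911\ldots,\qquad H(p)=p^{\frac1p}(p')^{\frac1{p'}},\qquad H(1)=H(\infty)=1,
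\end{equation}
where $p'$ is the conjugate exponent. The minimum is attained at $\varrho=\gamma_*$, so $\gamma_*\log\gamma_*=\gamma_*+1$. The number $H(p)$ is the factor that appears in Muckenhoupt's estimate of the norm of a weighted Hardy operator \cite{M}.

Our main result reads as follows.

\begin{theorem}\label{T:main}
The $K$-divisibility constant satisfies the following relations.

{\rm(i)} For every Banach couple $\A$,
\begin{equation*}
\gamma(\A)\le\gamma_*,\qquad\text{and}\qquad\gamma(S_0,S_1)=\gamma_*.
\end{equation*}

{\rm(ii)} For every couple $\A$ of Banach function lattices,
\begin{equation*}
\gamma(\A)\le e,\qquad\text{and}\qquad\gamma(Z_\infty,L^1)=e.
\end{equation*}
More generally, $\kappa_q^{-1}\le\gamma(Z_q,L^1)\le e$ for $1\le q\le\infty$.

{\rm(iii)} If $1\le p_0,p_1\le\infty$, then
\begin{equation*}
\gamma\big(L^{p_0}(w_0),L^{p_1}(w_1)\big)\le\max\{H(p_0),H(p_1)\}.
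\end{equation*}
Equality holds whenever the two spaces are different as sets.

{\rm(iv)} If $1\le p_0<p_1\le\infty$ and $w$ is a nonincreasing weight, then
\begin{equation*}
\gamma\big(\Lambda^{p_0}(w),\Lambda^{p_1}(w)\big)=\max\{H(p_0),H(p_1)\}.
\end{equation*}

{\rm(v)} If $A_0$ and $A_1$ are separable Hilbert spaces, different as sets, and $A_0\cap A_1$ is dense in both, then $\gamma(\A)=2$.
\end{theorem}

Exact values were previously known only in special situations. The constant equals $1$ for couples formed of weighted $L^1$ and $L^\infty$ spaces (see \cite{BK,CK}). It equals $2/\sqrt3$ for the couple $(U\oplus V,U)$, where $U,V$ are nonzero Hilbert spaces \cite{AC}. It was also shown in \cite{AC} that the constant of the two-dimensional version of $(L^2,L^\infty)$ exceeds $1$; by (iii), the constant of $(L^2,L^\infty)$ on an interval is $2$. We do not compute the constant of an arbitrary pair of $G\Gamma$-spaces.

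Shifting a geometric grid at random is a familiar idea in search theory and in the analysis of algorithms, and we borrow it from there. It produces the number $1+\gamma_*$ in the linear search problem \cite{BN}, the number $\gamma_*$ in the minimum latency problem \cite{GK}, and the number $e$ in online bidding \cite{CKNY}. Those problems involve one monotone quantity. Here two norms, which move in opposite directions at unrelated speeds, have to be discretized together. The route from a decomposition inequality to \eqref{E:div} follows \cite{C84,CJM}.

The paper is organized as follows. Section~\ref{S:prel} contains the background on concave functions and $K$-functionals. In Section~\ref{S:discrete} we discretize on a fixed grid and derive the discrete inequality behind all our lower bounds. Section~\ref{S:anti} removes the dependence on the grid and treats Lebesgue norms by means of a Hardy-type inequality. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}.

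\section{Preliminaries}\label{S:prel}

The results of this section are known, and we give short proofs for completeness. The scalars may be real or complex. A \emph{Banach function lattice} is a Banach space $X$ of measurable functions such that $|g|\le|f|$ and $f\in X$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$. In a couple of such lattices, multiplication by a unimodular function preserves the $K$-functional, so we may always assume that $a\ge0$. We write $P\lesssim Q$ if $P\le cQ$ with $c$ depending at most on the exponents.

For $v\in A_0+A_1$ put
\begin{equation*}
|v|_0=\sup_{t>0}K(t,v)=\lim_{t\to\infty}K(t,v),\qquad |v|_1=\sup_{t>0}\frac{K(t,v)}t=\lim_{t\to0^+}\frac{K(t,v)}t.
\end{equation*}
These are norms with values in $[0,\infty]$, and they are monotone in the lattice case. They satisfy $|v|_i\le\|v\|_{A_i}$ and $K(t,v)\le\min\{|v|_0,t|v|_1\}$. If $g$ is a bounded linear functional on $A_0+A_1$, then
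\begin{equation}\label{E:functional}
|g(v)|\le\|g\|_{A_i^*}|v|_i\quad\text{whenever $|v|_i<\infty$},\quad i=0,1.
\end{equation}
To see this, let $t\to\infty$ or $t\to0^+$ in the estimate $|g(v)|\le\max\{\|g\|_{A_0^*},t^{-1}\|g\|_{A_1^*}\}K(t,v)$.

The \emph{Gagliardo diagram} of $a$ is the set
\begin{equation*}
\D=\big\{(x,y)\in[0,\infty)^2\colon |b|_0\le x\text{ and }|a-b|_1\le y\text{ for some }b\in A_0+A_1\big\}.
\end{equation*}
It is stable under increasing either coordinate, and
\begin{equation}\label{E:KD}
K(t,a)=\inf_{(x,y)\in\D}(x+ty).
\end{equation}
If $(x,y)\in\D$ for every $x>0$, then \eqref{E:KD} gives $|a|_1\le y$, so $(0,y)\in\D$. The same holds with the coordinates interchanged.

The first lemma is the Riesz decomposition property of the cone $\Cc$ (cf.~\cite{BK}).

\begin{lemma}\label{L:riesz}
Let $\psi,\varphi_n\in\Cc$, $\sum_n\varphi_n(1)<\infty$ and $\psi\le\sum_n\varphi_n$. Then $\psi=\sum_n\psi_n$, where $\psi_n\in\Cc$ and $\psi_n\le\varphi_n$.
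\end{lemma}

\begin{proof}
The tails of $\sum_n\varphi_n$ belong to $\Cc$ and tend to zero pointwise. By induction, it is therefore enough to treat the case $\psi\le\varphi_1+\varphi_2$.

Let $\psi_1$ be the least concave majorant of $h=(\psi-\varphi_2)_+$, and put $\psi_2=\psi-\psi_1$. Then $\psi_1\le\min\{\psi,\varphi_1\}$ and $0\le\psi_2\le\varphi_2$. It remains to check that $\psi_2$ is concave. This is clear if $\psi_1\equiv0$, so assume that $\psi_1>0$.

If $\psi_1(t)>h(t)$, then $\psi_1$ is affine near $t$, and $\psi_2$ is concave there. If $\psi_1(t)=h(t)$, then $\psi_2$ touches the concave function $\varphi_2$ from below at $t$. In either case, the graph of $\psi_2$ lies, near $t$, below a line through $(t,\psi_2(t))$. A continuous function with this property at every point is concave. Indeed, otherwise the function minus one of its chords would have a negative minimum, and the property would fail at the leftmost point of minimum.
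\end{proof}

\begin{definition}
A \emph{$C$-decomposition} of $a$ is a representation $a=\sum_ju_j$ by an at most countable, absolutely convergent series in $A_0+A_1$ such that
\begin{equation}\label{E:Cdec}
\sum_j\min\{|u_j|_0,t|u_j|_1\}\le C\,K(t,a)\quad\text{for every $t>0$}.
\end{equation}
\end{definition}

The existence of such decompositions is known as the strong fundamental lemma of interpolation theory \cite{C84,CJM}. It implies $K$-divisibility with the same constant.

\begin{lemma}\label{L:reduction}
If $a$ has a $C$-decomposition and satisfies \eqref{E:hyp}, then there are $a_n$ satisfying \eqref{E:div}.
\end{lemma}

\begin{proof}
Put $\omega_s(t)=\min\{s,t\}/\min\{s,1\}$ for $0<s<\infty$, $\omega_0(t)=1$ and $\omega_\infty(t)=t$. Every $\psi\in\Cc$ equals $\int\omega_s\,d\mu_\psi(s)$ for a unique finite positive measure $\mu_\psi$ on $[0,\infty]$. Its masses at $0$ and $\infty$ are $\psi(0+)$ and $\psi'(\infty)$, and $d\mu_\psi=-\min\{s,1\}\,d\psi'$ on $(0,\infty)$.

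Discard the zero terms of the decomposition. Let $m_j(t)$ be the $j$th summand in \eqref{E:Cdec}, let $\psi=\sum_jm_j$, and put $s_j=|u_j|_0/|u_j|_1\in[0,\infty]$. Then $m_j=m_j(1)\omega_{s_j}$, so $\mu_\psi$ is the sum of the masses $m_j(1)$ placed at the points $s_j$. By Lemma~\ref{L:riesz}, $\psi=\sum_n\psi_n$ with $\psi_n\in\Cc$ and $\psi_n\le C\varphi_n$. By uniqueness, $\mu_\psi=\sum_n\mu_{\psi_n}$. Hence the numbers $\lambda_{nj}=\mu_{\psi_n}(\{s_j\})/\mu_\psi(\{s_j\})$ satisfy
\begin{equation*}
\sum_n\lambda_{nj}=1,\qquad\sum_j\lambda_{nj}m_j=\psi_n.
\end{equation*}
The elements $a_n=\sum_j\lambda_{nj}u_j$ add up to $a$, and $K(t,a_n)\le\psi_n(t)\le C\varphi_n(t)$.
\end{proof}

We call $b$ \emph{optimal for $a$ at $t$} if $K(t,a)=\|b\|_{A_0}+t\|a-b\|_{A_1}$. The following property of Lebesgue norms is due to Cwikel and Keich \cite{CK}.

\begin{lemma}\label{L:monotone}
Let $A_0,A_1$ be $\R^d$ with weighted $\ell^{p_0}$ and $\ell^{p_1}$ norms, $1\le p_0,p_1\le\infty$. If $a\ge0$ and $0<t_0<\dots<t_n$, then there are $0\le b_0\le\dots\le b_n\le a$ such that $b_k$ is optimal for $a$ at $t_k$.
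\end{lemma}

\begin{proof}
Each of the two norms satisfies
\begin{equation}\label{E:submodular}
\|u\vee v\|+\|u\wedge v\|\le\|u\|+\|v\|\quad\text{for $u,v\ge0$}.
\end{equation}
For $p=\infty$ this is clear. For $p<\infty$ it follows from the identity $\|u\vee v\|^p+\|u\wedge v\|^p=\|u\|^p+\|v\|^p$ and the concavity of $s\mapsto s^{1/p}$.

Optimal vectors exist, and they can be taken between $0$ and $a$. Let $u$ and $v$ be such vectors at $s$ and $t$, respectively, where $s<t$. Write $N_t(b)=\|b\|_{A_0}+t\|a-b\|_{A_1}$. By \eqref{E:submodular} and the inequality $\|a-(u\vee v)\|_{A_1}\le\|a-v\|_{A_1}$,
\begin{equation*}
N_s(u\wedge v)+N_t(u\vee v)\le N_s(u)+N_t(v)=K(s,a)+K(t,a).
\end{equation*}
Thus $u\vee v$ is optimal at $t$, and the assertion follows by induction.
\end{proof}

\section{Discrete Inequalities}\label{S:discrete}

Fix $a\in A_0+A_1$, $\varrho>1$ and $\theta\in\R$. Consider the grid
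\begin{equation*}
\G_\theta=\{0\}\cup\{\varrho^{j+\theta}\colon j\in\Z\},
\end{equation*}
and denote by $\lceil x\rceil_\theta$ the least element of $\G_\theta$ that is not smaller than $x\ge0$.

\begin{definition}
A \emph{corner} is a minimal element of $\D\cap(\G_\theta\times\G_\theta)$ with respect to the coordinatewise order.
\end{definition}

\begin{lemma}\label{L:corners}
The corners can be listed as $\{(x_k,y_k)\}_{k\in\K}$, where $\K$ is an interval of $\Z$, in such a way that
\begin{equation}\label{E:geometric}
\varrho\,x_k\le x_{k+1}\quad\text{and}\quad\varrho\,y_{k+1}\le y_k\qquad\text{whenever $k,k+1\in\K$}.
\end{equation}
For every $(x,y)\in\D$ there is $m\in\K$ such that $x_m\le\lceil x\rceil_\theta$ and $y_m\le\lceil y\rceil_\theta$.
\end{lemma}

\begin{proof}
Let $(x,y)\in\D$. Take the least $x'\in\G_\theta$ with $(x',\lceil y\rceil_\theta)\in\D$, and then the least $y'\in\G_\theta$ with $(x',y')\in\D$. Both exist by the observation following \eqref{E:KD}. The point $(x',y')$ is a corner, which proves the last assertion.

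Two distinct corners differ in both coordinates, and the coordinates are ordered oppositely. We order the corners by the first coordinate. If no corner has two positive coordinates, there are at most two corners. Otherwise fix such a corner. Only finitely many corners lie between it and any other corner, as one sees from the first coordinates to its right and from the second coordinates to its left. Hence the corners can be indexed by an interval of $\Z$, and \eqref{E:geometric} follows from the definition of $\G_\theta$.
\end{proof}

\begin{remark}
The corners take over the role of the covering sequences of \cite{EGO,GMPTU}. In the notation of \cite{GMPTU}, the function discretized there is
\begin{equation*}
\varphi(t)=V(t)+U(t)^p\int_t^LU^{-p}v.
\end{equation*}
This is the $K$-functional of $v$ in the couple $(L^1,L^1(U^{-p}))$, evaluated at $U(t)^p$. The points $(V(t),\int_t^LU^{-p}v)$ lie on the boundary of the corresponding diagram. Thus we discretize these two coordinates, rather than the functions $\varphi$ and $U^p/\varphi$.
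\end{remark}

\begin{theorem}\label{T:grid}
There is a series $a=\sum_{k\in\Z}u_k$, absolutely convergent in $A_0+A_1$, such that
\begin{equation}\label{E:grid}
\sum_{k\in\Z}\min\{|u_k|_0,t|u_k|_1\}\le M_\varrho\big(\lceil x\rceil_\theta+t\lceil y\rceil_\theta\big)
\end{equation}
for all $t>0$ and $(x,y)\in\D$, where $M_\varrho=\frac{\varrho+1}{\varrho-1}$. For a couple of Banach function lattices one can take $M_\varrho=\frac\varrho{\varrho-1}$.
\end{theorem}

\begin{proof}
For $k\in\K$ choose $b_k$ with $|b_k|_0\le x_k$ and $|a-b_k|_1\le y_k$. Put $b_k=0$ if $k$ lies below $\K$, and $b_k=a$ if $k$ lies above $\K$. By \eqref{E:geometric},
\begin{equation}\label{E:decay}
|b_{m-j}|_0\le\varrho^{-j}x_m\quad\text{and}\quad|a-b_{m+j}|_1\le\varrho^{-j}y_m\qquad\text{for $m\in\K$, $j\ge0$}.
\end{equation}
In particular, $b_k\to0$ as $k\to-\infty$ and $b_k\to a$ as $k\to\infty$ in $A_0+A_1$. So the elements $u_k=b_k-b_{k-1}$ add up to $a$. They satisfy
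\begin{equation*}
|u_k|_0\le|b_k|_0+|b_{k-1}|_0,\qquad|u_k|_1\le|a-b_k|_1+|a-b_{k-1}|_1.
\end{equation*}
Since $1+2\sum_{j\ge1}\varrho^{-j}=\frac{\varrho+1}{\varrho-1}$, it follows from \eqref{E:decay} that
\begin{equation}\label{E:halves}
\sum_{k\le m}|u_k|_0\le M_\varrho x_m\quad\text{and}\quad\sum_{k>m}|u_k|_1\le M_\varrho y_m\qquad\text{for every $m\in\K$}.
\end{equation}
Choosing $m$ as in Lemma~\ref{L:corners}, we obtain \eqref{E:grid}, and with it the absolute convergence.

In the lattice case, let $a\ge0$. Replacing $b_k$ by $\min\{|b_k|,a\}$ preserves \eqref{E:decay}, so we may assume that $0\le b_k\le a$. Put
\begin{equation*}
B_k=\sup_{j\le k}b_j,\qquad u_k=B_k-B_{k-1}=(b_k-B_{k-1})_+.
\end{equation*}
We have $0\le B_k\le\sum_{j\le k}b_j$ and $0\le a-B_k\le a-b_k$, so $\sum_ku_k=a$ by \eqref{E:decay}. This time $0\le u_k\le\min\{b_k,a-b_{k-1}\}$. Therefore \eqref{E:halves} holds with $M_\varrho=\sum_{j\ge0}\varrho^{-j}=\frac\varrho{\varrho-1}$.
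\end{proof}

The next inequality goes in the opposite direction and is the source of all our lower bounds.

\begin{theorem}\label{T:test}
Let $b_0=0$, let $b_1,\dots,b_n\in A_0\cap A_1$, and put $a=b_n$. Let $0=x_0\le x_1\le\dots\le x_n$ satisfy $\|b_k\|_{A_0}\le x_k$. Let $g_1,\dots,g_n$ be bounded linear functionals on $A_0+A_1$. Then
\begin{equation}\label{E:test}
|g_1(a)|\le\gamma(\A)\sum_{k=1}^n\Big((x_k-x_{k-1})\|g_k\|_{A_0^*}+\|a-b_{k-1}\|_{A_1}\|g_1-g_k\|_{A_1^*}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Put $\alpha_k=x_k-x_{k-1}$, $\beta_k=\|a-b_{k-1}\|_{A_1}$ and $\varphi_k(t)=\min\{\alpha_k,t\beta_k\}$. Fix $t>0$. If $m$ is the first index with $t\beta_m<\alpha_m$, then
\begin{equation*}
\sum_{k=1}^n\varphi_k(t)\ge x_{m-1}+t\beta_m\ge K(t,a).
\end{equation*}
If there is no such index, the sum equals $x_n\ge K(t,a)$. Thus \eqref{E:hyp} holds.

For $C>\gamma(\A)$ we can therefore write $a=\sum_{k=1}^na_k$ with $|a_k|_0\le C\alpha_k$ and $|a_k|_1\le C\beta_k$. It remains to apply \eqref{E:functional} to the two terms of $g_1(a_k)=g_k(a_k)+(g_1-g_k)(a_k)$ and to sum over $k$.
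\end{proof}

\section{Antidiscretization}\label{S:anti}

The trivial bound $\lceil x\rceil_\theta\le\varrho x$ turns Theorem~\ref{T:grid} into a $\varrho M_\varrho$-decomposition. Optimizing in $\varrho$ recovers the constants $3+2\sqrt2$ and $4$ of \cite{CJM} and \cite{C03}. Averaging over $\theta$ gives more.

\begin{theorem}\label{T:average}
Let $\varepsilon>0$. Every $a\in A_0+A_1$ has a $(\gamma_*+\varepsilon)$-decomposition. In a couple of Banach function lattices, it has an $(e+\varepsilon)$-decomposition.
\end{theorem}

\begin{proof}
Fix $\varrho>1$ and a positive integer $N$. For $l=1,\dots,N$, let $a=\sum_ku_{k,l}$ be the series from Theorem~\ref{T:grid} with $\theta=l/N$. Then $a=\sum_{k,l}N^{-1}u_{k,l}$.

For $x>0$, the numbers $\lceil x\rceil_{l/N}$, $l=1,\dots,N$, are the $N$ smallest elements of $\{\varrho^{j/N}\colon j\in\Z\}\cap[x,\infty)$. Consequently,
\begin{equation*}
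\frac1N\sum_{l=1}^N\lceil x\rceil_{l/N}\le\sigma_Nx,\qquad\text{where}\quad\sigma_N=\frac1N\sum_{l=1}^N\varrho^{l/N},
\end{equation*}
and this is also true for $x=0$. Averaging \eqref{E:grid} over $l$, we get
\begin{equation*}
\sum_{k,l}\min\big\{|N^{-1}u_{k,l}|_0,\,t|N^{-1}u_{k,l}|_1\big\}\le M_\varrho\sigma_N(x+ty)
\end{equation*}
for all $t>0$ and $(x,y)\in\D$. By \eqref{E:KD}, this is an $M_\varrho\sigma_N$-decomposition.

As $N\to\infty$, we have $\sigma_N\to(\varrho-1)/\log\varrho$. Hence $M_\varrho\sigma_N$ tends to $(\varrho+1)/\log\varrho$ in general, and to $\varrho/\log\varrho$ for lattices. Take $\varrho=\gamma_*$ and $\varrho=e$, respectively.
\end{proof}

For Lebesgue norms we estimate the main term of \eqref{E:test} from below. This is done by passing from sequences to continuous paths.

\begin{lemma}\label{L:hardy}
Let $\|\cdot\|$ be a weighted $\ell^p$ norm on $\R^d$, $1\le p\le\infty$, and let $\|\cdot\|_*$ be its dual norm. If $0=b_0\le b_1\le\dots\le b_n$ and $g_1\ge\dots\ge g_n\ge0$, then
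\begin{equation}\label{E:hardy}
\sum_{k=1}^n\langle b_k-b_{k-1},g_k\rangle\le H(p)\sum_{k=1}^n\big(\|b_k\|-\|b_{k-1}\|\big)\|g_k\|_*.
\end{equation}
\end{lemma}

\begin{proof}
After rescaling the coordinates, we may assume that the weight is $1$. Put $g_{n+1}=0$. For $p=1$, the inequality follows from $\|b_k-b_{k-1}\|=\|b_k\|-\|b_{k-1}\|$. For $p=\infty$, sum by parts on both sides and use $\|g_k-g_{k+1}\|_*=\|g_k\|_*-\|g_{k+1}\|_*$.

Let $1<p<\infty$. Dropping vanishing terms, we may assume that $b_1\ne0$ and $g_n\ne0$. Define continuous, piecewise linear paths $B,G\colon[0,2n]\to\R^d$ as follows. On $[2k-2,2k-1]$, the path $B$ moves from $b_{k-1}$ to $b_k$, while $G=g_k$. On $[2k-1,2k]$, the path $G$ moves from $g_k$ to $g_{k+1}$, while $B=b_k$.

The function $x=\|B\|$ is nondecreasing, and $\xi=\|G\|_*$ is nonincreasing. Both are Lipschitz and positive on $(0,2n)$, and $x(0)=\xi(2n)=0$. The left-hand side of \eqref{E:hardy} equals $\int_0^{2n}\langle B',G\rangle$, and the sum on the right-hand side equals
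\begin{equation*}
I=\int_0^{2n}\xi x'=-\int_0^{2n}x\xi'.
\end{equation*}

For $\beta,\eta\ge0$ and $\lambda>0$ set
\begin{equation*}
\Psi(\beta,\eta,\lambda)=\max_{0\le z\le\beta}\Big(z\eta-\frac{\lambda z^p}p\Big).
\end{equation*}
The maximum is attained at $z_0=\min\{\beta,(\eta/\lambda)^{p'-1}\}$. The function $\Psi$ is continuously differentiable, it satisfies $0\le\Psi\le\beta\eta$, and
\begin{equation*}
\partial_\beta\Psi=(\eta-\lambda\beta^{p-1})_+,\qquad\partial_\eta\Psi=z_0\le(\eta/\lambda)^{p'-1},\qquad\partial_\lambda\Psi=-z_0^p/p\le0.
\end{equation*}
Fix $c>0$. On $(0,2n)$, consider the nonincreasing function $\lambda=c\,\xi x^{1-p}$ and the locally Lipschitz function $E=\sum_{i=1}^d\Psi(B_i,G_i,\lambda)$. Since $B_i'\ge0$, $G_i'\le0$ and $\lambda'\le0$, we have a.e.
\begin{align*}
E'&\ge\sum_{i=1}^d\Big((G_i-\lambda B_i^{p-1})B_i'+\lambda^{1-p'}G_i^{p'-1}G_i'\Big)\\
&=\langle B',G\rangle-\lambda x^{p-1}x'+\lambda^{1-p'}\xi^{p'-1}\xi'
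=\langle B',G\rangle-c\,\xi x'+c^{1-p'}x\xi'.
\end{align*}
Because $0\le E\le\langle B,G\rangle$, the function $E$ tends to zero at both endpoints. Integration gives
\begin{equation*}
\int_0^{2n}\langle B',G\rangle\le\big(c+c^{1-p'}\big)I.
\end{equation*}
For $c=(p'-1)^{1/p'}$, the factor equals $p(p'-1)^{1/p'}=H(p)$.
\end{proof}

\begin{theorem}\label{T:lebesgue}
Let $A_0,A_1$ be as in Lemma~\ref{L:monotone}, let $h=\max\{H(p_0),H(p_1)\}$, and let $\varepsilon>0$. Then every $a\in\R^d$ has a $(1+\varepsilon)^2h$-decomposition.
\end{theorem}

\begin{proof}
Let $a\ge0$. Choose $t_k=(1+\varepsilon)^kt_0$, $k=0,\dots,n$, so that $t_0\|v\|_{A_1}<\|v\|_{A_0}<t_n\|v\|_{A_1}$ for every $v\ne0$. Then $0$ is the only optimal vector at each $t\le t_0$, and $a$ is the only optimal vector at each $t\ge t_n$. Lemma~\ref{L:monotone} provides $0=b_0\le\dots\le b_n=a$ with $b_k$ optimal at $t_k$. Put
\begin{equation*}
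\alpha_k=\|b_k\|_{A_0}-\|b_{k-1}\|_{A_0},\qquad\beta_k=\|a-b_{k-1}\|_{A_1}-\|a-b_k\|_{A_1}.
\end{equation*}
The optimality of $b_{k-1}$ and $b_k$ yields
\begin{equation}\label{E:slopes}
0\le t_{k-1}\beta_k\le\alpha_k\le t_k\beta_k.
\end{equation}

We claim that $a\in Q_1+\dots+Q_n$, where
\begin{equation*}
Q_k=\big\{u\in\R^d\colon\max\{\|u\|_{A_0},t_k\|u\|_{A_1}\}\le h\,t_k\beta_k\big\}.
\end{equation*}
The support function of the compact convex set $Q_k$ is $g\mapsto h\,t_k\beta_kK^*(1/t_k,g)$, where $K^*$ is the $K$-functional of $(A_0^*,A_1^*)$. It is therefore enough to prove that
\begin{equation}\label{E:support}
\langle a,g\rangle\le h\sum_{k=1}^nt_k\beta_kK^*(1/t_k,g)\quad\text{for every $g\ge0$}.
\end{equation}
By Lemma~\ref{L:monotone} applied to the dual couple, there are $g\ge g_1\ge\dots\ge g_n\ge0$ with $g_k$ optimal for $g$ at $1/t_k$. Write
\begin{equation*}
\langle a,g\rangle=\sum_{k=1}^n\langle b_k-b_{k-1},g_k\rangle+\sum_{k=1}^n\big\langle(a-b_{k-1})-(a-b_k),\,g-g_k\big\rangle.
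\end{equation*}
Apply Lemma~\ref{L:hardy} in $A_0$ to the first sum. Apply it in $A_1$ to the second sum, with the order of the indices reversed. The result is
\begin{equation*}
\langle a,g\rangle\le h\sum_{k=1}^n\big(\alpha_k\|g_k\|_{A_0^*}+\beta_k\|g-g_k\|_{A_1^*}\big),
\end{equation*}
and \eqref{E:support} follows from \eqref{E:slopes}.

Thus $a=\sum_ku_k$ with $u_k\in Q_k$. By \eqref{E:slopes}, $\|u_k\|_{A_0}\le(1+\varepsilon)h\alpha_k$ and $\|u_k\|_{A_1}\le h\beta_k$. Using the first bound for $k\le m$ and the second for $k>m$, we obtain
\begin{equation*}
\sum_{k=1}^n\min\{\|u_k\|_{A_0},t\|u_k\|_{A_1}\}\le(1+\varepsilon)h\min_{0\le m\le n}\big(\|b_m\|_{A_0}+t\|a-b_m\|_{A_1}\big).
\end{equation*}
The last minimum equals $K(t,a)$ for $t\notin(t_0,t_n)$. For $t_m\le t\le t_{m+1}$ it is at most $(1+\varepsilon)K(t_m,a)\le(1+\varepsilon)K(t,a)$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

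\begin{proof}[Proof of Theorem~\ref{T:main}]
The upper bounds in (i) and (ii) follow from Theorem~\ref{T:average} and Lemma~\ref{L:reduction}. In each of (i), (ii) and (iii), the lower bound will come from Theorem~\ref{T:test} with $n\to\infty$. All implicit constants are independent of $k$ and $n$.

{\rm(i)} Note that $S_0\subset S_1$. Let $b_k$ be the sequence whose first $k$ terms equal $1$ and whose other terms vanish. Then $\|b_k\|_{S_0}=k$, and we take $x_k=k$. Define
\begin{equation*}
g_1(d)=\sum_{j=2}^nd_j\log\frac j{j-1},\qquad g_k(d)=-\frac{d_{k-1}}{\gamma_*}+\sum_{j=k}^nd_j\log\frac j{j-1}\quad\text{for $2\le k\le n$}.
\end{equation*}
Every $d\in S_0$ equals $\sum_m(d_m-d_{m+1})b_m$, so $\|g_k\|_{S_0^*}=\sup_{m\ge1}|g_k(b_m)|/m$. Since $g_1(b_m)=\log\min\{m,n\}$, we have $\|g_1\|_{S_0^*}\le1$.

Let $k\ge2$. Then $g_k(b_m)=0$ for $m<k-1$. For $m\ge k-1$,
\begin{equation*}
g_k(b_m)=\log z-\frac1{\gamma_*},\qquad\text{where}\quad z=\frac{\min\{m,n\}}{k-1}\ge1.
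\end{equation*}
By \eqref{E:gamma}, $0\le\gamma_*\log z\le z+1$, whence $|g_k(b_m)|\le z/\gamma_*$. Therefore
\begin{equation*}
\|g_k\|_{S_0^*}\le\frac1{\gamma_*(k-1)}.
\end{equation*}
The functional $g_1-g_k$ involves only $d_1,\dots,d_{k-1}$, with coefficients between $0$ and $\log2+1/\gamma_*<1$. Hence
\begin{equation*}
\|b_n-b_{k-1}\|_{S_1}\|g_1-g_k\|_{S_1^*}\le2^{1-k^2}\,2^{(k-1)^2}=4^{1-k}.
\end{equation*}
Now \eqref{E:test} gives
\begin{equation*}
\log n\le\gamma(S_0,S_1)\bigg(2+\frac1{\gamma_*}\sum_{k=1}^{n-1}\frac1k\bigg),
\end{equation*}
and so $\gamma(S_0,S_1)\ge\gamma_*$.

{\rm(ii)} We interpret $q^{1/q}$ as $1$ when $q=\infty$. For $f\in Z_q$ put $F(t)=\int_0^tf^*\delta$. Since $F$ is nondecreasing, restricting the norm in \eqref{E:Zq} to $u\in(0,v)$ shows that
\begin{equation}\label{E:Fbound}
F(e^{-v})\le q^{1/q}v^{-1}\|f\|_{Z_q}\quad\text{for $v>0$}.
\end{equation}
Since $F(t)/\sqrt t$ is nonincreasing, also $F(1)\le\sqrt e\,F(1/e)\lesssim\|f\|_{Z_q}$. In particular, $Z_q\subset L^1$.

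Set $c_j=2\log(1+1/j)\le2/j$ and
\begin{equation*}
b_k=\sum_{j=1}^kc_j\,e^{j^2/2}\chi_{(0,e^{-j^2})}.
\end{equation*}
These functions are nonincreasing, and
\begin{equation*}
\int_0^{e^{-u}}b_k\delta=\sum_{j=1}^kc_j\min\big\{1,e^{(j^2-u)/2}\big\}\le\log_+\frac{(k+1)^2}u+R_k(u),
\end{equation*}
where $R_k(u)$ collects the terms with $j^2<u$. Direct computation gives
\begin{equation*}
\big\|u^{1-\frac1q}\log_+(v/u)\big\|_{L^q(du)}=q^{-1/q}\kappa_q\,v\quad\text{for $v>0$}.
\end{equation*}
The function $R_k$ vanishes for $u\le1$. For $u>1$, let $m$ be the largest $j\le k$ with $j^2<u$. Then $R_k(u)\lesssim m^{-1}e^{(m^2-u)/2}$, and so
\begin{equation*}
u^{1-\frac1q}R_k(u)\lesssim m^{1-\frac2q}e^{(m^2-u)/4}.
\end{equation*}
Thus the $L^q$ norm of the left-hand side is at most a constant multiple of the $\ell^q$ norm of $\{m^{1-2/q}\}_{m=1}^k$, which does not exceed $k$. Consequently, with $D$ depending only on $q$, we may take
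\begin{equation*}
x_k=q^{-1/q}\kappa_q(k+1)^2+Dk\quad\text{for $k\ge1$}.
\end{equation*}

Next, put $\tau_k=e^{k-k^2}$ and
\begin{equation*}
g_k(f)=\int_{\tau_{n+1}}^{\tau_k}f\delta,\qquad k=1,\dots,n.
\end{equation*}
These functionals are bounded on $Z_q+L^1=L^1$. By the Hardy--Littlewood inequality, $|g_k(f)|\le F(\tau_k)$. Hence $x_1\|g_1\|_{Z_q^*}\lesssim1$, and \eqref{E:Fbound} yields, for $k\ge2$,
\begin{equation*}
(x_k-x_{k-1})\|g_k\|_{Z_q^*}\le\frac{\kappa_q(2k+1)+Dq^{1/q}}{k^2-k}=\frac{2\kappa_q}k+O(k^{-2}).
\end{equation*}
Furthermore,
\begin{equation*}
\|b_n-b_{k-1}\|_{L^1}\|g_1-g_k\|_{(L^1)^*}\le\delta(\tau_k)\sum_{j\ge k}c_je^{-j^2/2}\lesssim e^{-k/2}.
\end{equation*}
Finally, as $\tau_{n+1}=e^{-n^2-n}$,
\begin{equation*}
g_1(b_n)=\sum_{j=1}^nc_j\big(1-e^{j^2/2}\sqrt{\tau_{n+1}}\big)\ge2(1-e^{-n/2})\log(n+1).
\end{equation*}
Substituting into \eqref{E:test}, we obtain
\begin{equation*}
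2(1-e^{-n/2})\log(n+1)\le\gamma(Z_q,L^1)\big(2\kappa_q\log n+O(1)\big).
\end{equation*}
Therefore $\gamma(Z_q,L^1)\ge\kappa_q^{-1}$. For $q=\infty$ this lower bound equals $e$.

{\rm(iii)} Write $X_i=L^{p_i}(w_i)$ and $h=\max\{H(p_0),H(p_1)\}$. In finite dimensions, the upper bound follows from Theorem~\ref{T:lebesgue} and Lemma~\ref{L:reduction}.

Next consider weighted sequence spaces. Let $a\ge0$ satisfy \eqref{E:hyp}, and let $C>h$. The truncation $a^{(d)}$ of $a$ to the first $d$ coordinates also satisfies \eqref{E:hyp}. So $a^{(d)}=\sum_na_n^{(d)}$ with $K(t,a^{(d)}_n)\le C\varphi_n(t)$. Each fixed coordinate of $a_n^{(d)}$ is bounded by a multiple of $\varphi_n(1)$, uniformly in $n$ and $d$. Along a subsequence of the $d$'s, we therefore have $a_n^{(d)}\to a_n$ coordinatewise for every $n$, and $\sum_na_n=a$ coordinatewise by dominated convergence. The $K$-functional is lower semicontinuous under coordinatewise convergence, as one sees by passing to a convergent subsequence of almost optimal decompositions and using Fatou's lemma. Hence $K(t,a_n)\le C\varphi_n(t)$. In particular, the series converges in $X_0+X_1$, and \eqref{E:div} holds.

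In the general case, fix $a\ge0$ and $\varepsilon>0$. Choose a countable partition into sets of finite positive measure, and functions $\widetilde a,\widetilde w_0,\widetilde w_1$ constant on its cells, such that
\begin{equation*}
a\le\widetilde a\le(1+\varepsilon)a,\qquad w_i\le\widetilde w_i\le(1+\varepsilon)w_i.
\end{equation*}
Averaging over the cells is a contraction on both spaces $L^{p_i}(\widetilde w_i)$. Thus the functions constant on the cells form a couple of weighted sequence spaces with the same $K$-functional. Divide $\widetilde a$ in this couple, and multiply the pieces by $a/\widetilde a$, with $0/0=0$. This gives \eqref{E:div} for $a$ with any $C>(1+\varepsilon)^2h$, which proves the upper bound.

Now assume that $X_0\ne X_1$. The constant is at least $1$. It does not change when the two spaces are interchanged, because $\varphi(t)\mapsto t\varphi(1/t)$ preserves $\Cc$. So it suffices to show that $\gamma(X_0,X_1)\ge H(p)$ when $p=p_0\in(1,\infty)$.

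Denote by $X_i'=L^{p_i'}(1/w_i)$ the associate spaces. We claim that there are disjointly supported nonnegative $f_1,\dots,f_n\in X_0\cap X_1$, and nonnegative $v_1,\dots,v_n\in X_0'\cap X_1'$ with the same respective supports, such that
\begin{equation}\label{E:system}
\|f_j\|_{X_0}=\|v_j\|_{X_0'}=\int f_jv_j=1,\qquad\|f_k\|_{X_1}\|v_j\|_{X_1'}\le n^{-3}\quad\text{for $j<k$}.
\end{equation}

Suppose first that there is $0\le f\in X_1\setminus X_0$. Exhaust the measure space by increasing sets $\Omega_m$ of finite measure on which $f$, $w_i$ and $1/w_i$ are bounded. For $m_0<m_1<\dots<m_n$, let $f_j$ be the restriction of $f$ to $\Omega_{m_j}\setminus\Omega_{m_{j-1}}$, normalized in $X_0$, and let $v_j=f_j^{p-1}w_0^p$. Once $m_{k-1}$ is fixed, $\|f_k\|_{X_1}\to0$ as $m_k\to\infty$. So \eqref{E:system} can be achieved inductively.

If there is no such $f$, then $X_0\not\subset X_1$, and hence $X_1'\not\subset X_0'$. The same construction in the associate couple produces $v_n,v_{n-1},\dots,v_1$, in this order, together with the corresponding $f_j$. This proves the claim.

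Apply Theorem~\ref{T:test} with $b_k=\sum_{j\le k}f_j$, $x_k=k^{1/p}$, and $g_k$ given by integration against $\sum_{j=k}^nv_j/j$. Then $g_1(b_n)=\sum_{j=1}^n1/j$, and
\begin{equation*}
(x_k-x_{k-1})\|g_k\|_{X_0^*}\le\big(k^{\frac1p}-(k-1)^{\frac1p}\big)\bigg(\sum_{j=k}^\infty j^{-p'}\bigg)^{\frac1{p'}}=\frac1{H(p)\,k}+O(k^{-2}).
\end{equation*}
By \eqref{E:system}, the remaining terms in \eqref{E:test} add up to at most $1$. Letting $n\to\infty$, we get $\gamma(X_0,X_1)\ge H(p)$.

{\rm(iv)} We use Calder\'on's theorem \cite[Chapter~3, Section~2]{BS} in the following form. If $f\in L^1+L^\infty$ on an interval and $\int_0^tg^*\le\int_0^tf^*$ for all $t>0$, then $g=Tf$ for a linear operator $T$ that is a contraction on every rearrangement-invariant Banach function space.

Consider a couple of such spaces. By this theorem, $a$ and $a^*$ are mapped onto each other by contractions of the couple. So it suffices to test \eqref{E:div} on the cone of nonnegative nonincreasing functions. Let $a$ belong to this cone, and let $a=\sum_na_n$ converge absolutely in the sum of the two spaces. Lemma~\ref{L:riesz} gives
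\begin{equation*}
\int_0^ta^*=\sum_n\psi_n(t),\qquad\psi_n\in\Cc,\qquad\psi_n(t)\le\int_0^ta_n^*.
\end{equation*}
Thus $a=\sum_n\psi_n'$, where each $\psi_n'$ belongs to the cone and is the image of $a_n$ under a contraction of the couple. It follows that both the $K$-functional on the cone and the $K$-divisibility constant can be computed using only decompositions within the cone.

Let $W(t)=\int_0^tw$. The map $f\mapsto f\circ W$ is an additive bijection of the cone on $(0,W(L))$ onto the cone on $(0,L)$. It satisfies $\|f\circ W\|_{\Lambda^p(w)}=\|f\|_{L^p}$ for $1\le p\le\infty$. Therefore $(\Lambda^{p_0}(w),\Lambda^{p_1}(w))$ has the same constant as $(L^{p_0},L^{p_1})$ over $(0,W(L))$, and (iii) applies.

{\rm(v)} The form $\|\cdot\|_{A_1}^2$ on $A_0\cap A_1$ is densely defined, closed and positive definite in $A_0$. By the spectral theorem and the density of $A_0\cap A_1$ in $A_1$, the couple is isometric to $(L^2,L^2(w))$ over a $\sigma$-finite measure space, with $0<w<\infty$ a.e. By (iii), its constant is $H(2)=2$.
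\end{proof}

\begin{remark}
In view of Lemma~\ref{L:reduction}, the examples in (i) and (ii) also show that neither constant in Theorem~\ref{T:average} can be lowered. Thus $\gamma_*$ and $e$ are the best constants in the strong fundamental lemma as well.
\end{remark}

\end{document}
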